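\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dY}{\overline{\delta}_Y}

\begin{document}

\title[Weakly sequentially continuous embeddings.]{A short proof of Braga's
theorem on weakly sequentially continuous embeddings.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B. M. Braga proved that a weakly sequentially continuous coarse or uniform
embedding of a Banach space $X$ into a Banach space $Y$ forces the estimate
\[\|e_1+\ldots+e_k\|_{\dY}\lesssim\|e_1+\ldots+e_k\|_S\]
for all spreading models generated by normalized weakly null sequences of $X$.
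We give an elementary proof of the full theorem, with an explicit constant.
It consists of one convexity inequality and a telescoping sum.
\end{abstract}

\section{Introduction.}

A recurring question in the nonlinear geometry of Banach spaces is how much of
the asymptotic structure of a space survives a nonlinear embedding. For a map
$f:X\to Y$ between Banach spaces, write
\[\omega_f(t)=\sup\{\|f(x)-f(y)\|\mid \|x-y\|\leq t\}.\]
The map is \emph{coarse} if $\omega_f$ takes finite values, and \emph{weakly
sequentially continuous} if $f(x_n)\to f(x)$ weakly whenever $x_n\to x$ weakly.
Following \cite{Braga}, it has \emph{Property $(*)$} if
\[\inf_{\|x-y\|\in[\alpha,\beta]}\|f(x)-f(y)\|>0
\ \ \text{for some}\ \ \beta>\alpha>0.\tag{$*$}\]
Both coarse embeddings and uniform embeddings are coarse maps with this
property. The geometry of the target enters through its \emph{modulus of
asymptotic uniform convexity}
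\[\dY(t)=\inf_{v\in\partial B_Y}\ \sup_{E\in\cof(Y)}\
\inf_{z\in\partial B_E}\|v+tz\|-1,\]
and through the numbers
\begin{equation}\label{EqGauge}
\|e_1+\ldots+e_k\|_{\dY}=\inf\{R>0\mid k\,\dY(1/R)\leq 1\}.
\end{equation}

N. Kalton showed that, when $X$ coarse Lipschitz embeds into $Y$, a multiple of
\eqref{EqGauge} is a lower bound for the corresponding sums in the spreading
models of normalized weakly null sequences of $X$ (see \cite{Kalton},
Theorem 7.4). Braga reached the same conclusion with a much weaker metric
hypothesis, in exchange for weak sequential continuity (see \cite{Braga},
Theorem 1.3).

\begin{thm}[\textbf{B. M. Braga, 2017}]\label{ThmBraga}
Let $f:X\to Y$ be a coarse, weakly sequentially continuous map between Banach
spaces which has Property $(*)$. Then there is $c>0$ such that
\[c\|e_1+\ldots+e_k\|_{\dY}\leq\|e_1+\ldots+e_k\|_S\]
for every $k\in\N$ and every spreading model $(e_n)_n$, in a Banach space
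$(S,\|\cdot\|_S)$, of a normalized weakly null sequence in $X$.
\end{thm}

We prove the following version, which specifies $c$ and needs the lower bound
in $(*)$ at a single distance only (such maps are called \emph{almost
uncollapsed}; see \cite{BragaWeaker}). It clearly contains
Theorem \ref{ThmBraga}.

\begin{thm}\label{ThmMain}
Let $f:X\to Y$ be a weakly sequentially continuous map between Banach spaces.
Suppose that $\alpha,b>0$ are such that $\omega_f(\alpha)<\infty$ and
\[\|f(x)-f(y)\|\geq b\ \ \text{whenever}\ \ \|x-y\|=\alpha.\]
Then the conclusion of Theorem \ref{ThmBraga} holds with
$c=b/(2\omega_f(\alpha))$.
\end{thm}

The only earlier proof of Theorem \ref{ThmBraga} that we know is the original
one. It replaces $\dY$ by an equivalent convex function, builds from it a
sequence of iterated norms, and compares these with an Orlicz norm (see
\cite{Braga}, Lemmas 3.1 and 3.2). An induction with alternating quantifiers
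then produces two interlaced sums of terms of the weakly null sequence whose
images are far apart (see \cite{Braga}, Lemmas 3.3 and 3.4). The argument also
needs a basic subsequence, two applications of Ramsey's theorem, and Elton's
near unconditionality theorem.

Two changes remove all of these steps. First, we compare one sum with the
origin, instead of comparing two sums with each other. The lower bound on $f$ is
applied to the pair $u$, $u+\alpha x_n$, whose distance is exactly $\alpha$, so
there are no distances to stabilize and no signs to remove. Second, we fix in
advance a ball which contains the images of all the sums involved, and we
evaluate $\dY$ only at the point determined by its radius. Each new summand
then contributes the same gain in norm, and it suffices to add the gains.

The ingredients have the following sources. Applying $f$ to sums of terms of
the sequence, and using weak continuity in the last summand, is Braga's idea;
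he credits \cite{BLS} as the inspiration for his induction.
Lemma \ref{LemmaStep} is a form of the standard sequential inequality for $\dY$
(see \cite{Braga}, Section 2, and \cite{BLPP}, Proposition 2.5). Iterating such
an inequality is the familiar way to obtain lower estimates on trees and to
bound the Szlenk index (see \cite{KOS}, \cite{GKL}, and \cite{BLPP},
Propositions 2.3 and 2.6). The paper \cite{BLPP} also contains related
obstructions to weak-to-weak$^*$ sequentially continuous embeddings into
separable duals. Our contribution is the short route to Theorem \ref{ThmBraga},
and no result from these papers is used in it.

Section \ref{SectionBackground} fixes the notation, and Section
\ref{SectionProof} contains the proof. In Subsections \ref{SubsectionLower} and
\ref{SubsectionStar}, we check that the two variants of Theorem \ref{ThmBraga}
given in \cite{Braga} follow in the same way.

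\section{Background.}\label{SectionBackground}

Banach spaces are assumed to be nonzero. We write $B_Y$ and $\partial B_Y$ for
the closed unit ball and the unit sphere of $Y$, and $\cof(Y)$ for the family of
its closed subspaces of finite codimension. If $(e_n)_n$ is the spreading model
of a sequence $(x_n)_n$, then, by definition,
\begin{equation}\label{EqSpreading}
\|e_1+\ldots+e_k\|_S
=\lim_{\substack{n_1\to\infty\\ n_1<\ldots<n_k}}\|x_{n_1}+\ldots+x_{n_k}\|.
\end{equation}
Nothing else about spreading models will be needed.

We use two facts about the weak topology. The first is that the norm is weakly
lower semicontinuous; equivalently, closed balls are weakly closed. The second
is that, if $(w_n)_n$ is a normalized weakly null sequence in $Y$, then
\begin{equation}\label{EqDist}
\lim_n\dist(w_n,\partial B_E)=0\ \ \text{for all}\ \ E\in\cof(Y).
\end{equation}
Indeed, the image of $(w_n)_n$ in the finite dimensional space $Y/E$ is norm
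null. So there are $z_n\in E$ with $\|w_n-z_n\|\to0$, and normalizing them gives
\eqref{EqDist}.

\section{Lower estimates for spreading models.}\label{SectionProof}

We start with the gain produced by a single weakly null perturbation.

\begin{lemma}\label{LemmaStep}
Let $Y$ be a Banach space, $R>0$ and $y\in RB_Y$. If $(y_n)_n$ is a weakly null
sequence in $Y$ with $\|y_n\|\geq1$ for all $n$, then
\[\liminf_n\|y+y_n\|\geq\|y\|+R\,\dY(1/R).\]
\end{lemma}

\begin{proof}
By weak lower semicontinuity, we may assume that $\dY(1/R)>0$. Write
$y=\|y\|v$ with $v\in\partial B_Y$, and let $R_n=R\|y_n\|$, so that
$R_n\geq R\geq\|y\|$. The sequence $(y_n/\|y_n\|)_n$ is normalized and weakly
null. Hence \eqref{EqDist} gives
\[\liminf_n\|v+y_n/R_n\|
\geq\sup_{E\in\cof(Y)}\ \inf_{z\in\partial B_E}\|v+z/R\|\geq1+\dY(1/R).\]
By the triangle inequality,
\[R_n\|v+y_n/R_n\|=\big\|(R_n-\|y\|)v+(y+y_n)\big\|\leq R_n-\|y\|+\|y+y_n\|.\]
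For large $n$ we have $\|v+y_n/R_n\|>1$, and therefore
\[\|y+y_n\|-\|y\|\geq R_n\big(\|v+y_n/R_n\|-1\big)
\geq R\big(\|v+y_n/R_n\|-1\big).\]
Taking lower limits proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Let $g(x)=(f(\alpha x)-f(0))/b$ and $L=\omega_g(1)=\omega_f(\alpha)/b$. Let
$(x_n)_n$ be a normalized weakly null sequence in $X$ with spreading model
$(e_n)_n$. The hypotheses on $f$ say that, for every $u\in X$,
\begin{equation}\label{EqIncrement}
y_n=g(u+x_n)-g(u)\ \ \text{is weakly null, and}\ \ 1\leq\|y_n\|\leq L
\ \ \text{for all}\ n.
\end{equation}

Fix $k\in\N$ and $\lambda>\|e_1+\ldots+e_k\|_S$. Set $\Sigma_0=\{0\}$ and
\[\Sigma_j=\{x_{n_1}+\ldots+x_{n_j}\mid n_1<\ldots<n_j\}
\ \ \text{for}\ \ 1\leq j\leq k.\]
By \eqref{EqSpreading}, after discarding finitely many terms of $(x_n)_n$, we
have $\Sigma_k\subset\lambda B_X$. If $j<k$ and $u\in\Sigma_j$, then
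$u+x_n\in\Sigma_{j+1}$ for all large $n$, and $u+x_n\to u$ weakly. As
$\lambda B_X$ is weakly closed, it contains each of
$\Sigma_k,\Sigma_{k-1},\ldots,\Sigma_0$ in turn. In particular,
$\lambda\geq1$. Cutting the segment from $0$ to $u$ into
$\lceil\lambda\rceil\leq2\lambda$ pieces of length at most $1$, we obtain
\begin{equation}\label{EqBall}
\|g(u)\|\leq R:=2L\lambda\ \ \text{for all}\ \
u\in\Sigma_0\cup\ldots\cup\Sigma_k.
\end{equation}

Let $a_j=\sup\{\|g(u)\|\mid u\in\Sigma_j\}$. For $j<k$ and $u\in\Sigma_j$,
Lemma \ref{LemmaStep} applies to $y=g(u)$ and to the sequence
\eqref{EqIncrement}, and it gives
\[a_{j+1}\geq\liminf_n\|g(u+x_n)\|\geq\|g(u)\|+R\,\dY(1/R).\]
Thus $a_{j+1}\geq a_j+R\,\dY(1/R)$. Since $a_0=0$ and $a_k\leq R$, adding these
$k$ inequalities yields $k\,\dY(1/R)\leq1$. By \eqref{EqGauge},
\[\|e_1+\ldots+e_k\|_{\dY}\leq R=\frac{2\omega_f(\alpha)}{b}\,\lambda.\]
Letting $\lambda$ decrease to $\|e_1+\ldots+e_k\|_S$ completes the proof.
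\end{proof}

\subsection{Asymptotic lower estimates.}\label{SubsectionLower}

Let $p\in[1,\infty)$ and $C>0$. The space $Y$ satisfies \emph{asymptotic lower
$\ell_p$-estimates with constant $C$} if, for each $k\in\N$,
\[\exists E_1\in\cof(Y),\ \forall z_1\in\partial B_{E_1},\ \ldots,\
\exists E_k\in\cof(Y),\ \forall z_k\in\partial B_{E_k},\]
we have $\|\sum_{j=1}^kt_jz_j\|\geq C(\sum_{j=1}^k|t_j|^p)^{1/p}$ for all
scalars $t_1,\ldots,t_k$. The next statement recovers \cite{Braga},
Theorem 3.10.

\begin{prop}
Under the hypotheses of Theorem \ref{ThmMain}, suppose that $Y$ satisfies
asymptotic lower $\ell_p$-estimates with constant $C$. Then every spreading
model $(e_n)_n$ of a normalized weakly null sequence in $X$ satisfies
\[\|e_1+\ldots+e_k\|_S\geq\frac{bC}{2\omega_f(\alpha)}\,k^{1/p}
\ \ \text{for all}\ \ k\in\N.\]
\end{prop}

\begin{proof}
Keep the notation of the previous proof, fix $\eps>0$, and let $u_0=0$. Suppose
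that $u_{j-1}\in\Sigma_{j-1}$ and $z_1,\ldots,z_{j-1}$ have been chosen, and let
$E_j$ be the subspace which the definition provides. By \eqref{EqIncrement} and
\eqref{EqDist}, for $n$ large the vector $u_j=u_{j-1}+x_n$ lies in $\Sigma_j$
and
\[\|g(u_j)-g(u_{j-1})-t_jz_j\|\leq\eps\]
for some $z_j\in\partial B_{E_j}$, where $t_j=\|g(u_j)-g(u_{j-1})\|\geq1$.
After $k$ steps, \eqref{EqBall} gives
\[2L\lambda\geq\|g(u_k)\|\geq\Big\|\sum_{j=1}^kt_jz_j\Big\|-k\eps
\geq Ck^{1/p}-k\eps.\]
Now let $\eps$ decrease to $0$ and $\lambda$ to $\|e_1+\ldots+e_k\|_S$.
\end{proof}

\subsection{Dual spaces.}\label{SubsectionStar}

Suppose that $X$ and $Y$ are dual spaces, $f$ is weak$^*$ sequentially
continuous, and $(x_n)_n$ is weak$^*$ null. Replace $\cof(Y)$, in the
definitions of $\dY$ and of asymptotic lower estimates, by the family of
weak$^*$ closed subspaces of finite codimension. Dual norms are weak$^*$ lower
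semicontinuous, and for such a subspace $E$ the quotient map $Y\to Y/E$ is
weak$^*$-to-norm continuous. So both facts from Section
\ref{SectionBackground} remain true, and all the proofs above apply unchanged.
This recovers the weak$^*$ results of \cite{Braga}, Subsection 3.2.

\end{document}
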